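# Bi-Frobenius structures on local algebras and the classification of bi-Frobenius quantum complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin and Zhang determined which quantum complete intersections have a bi-Frobenius structure whose antipode permutes the generators up to scalars. We remove this hypothesis and determine, over every field, which quantum complete intersections have any bi-Frobenius structure. In characteristic zero we also classify all their antipodes up to automorphism. The proofs use a general criterion: in characteristic different from 2, a local Frobenius algebra whose residue field is the ground field is bi-Frobenius if and only if some Nakayama automorphism is the square of an anti-automorphism fixing the socle pointwise.

## 1. Introduction

Algebras are finite-dimensional over a field $K$. A *Frobenius form* on $A$ is a functional $\phi$ for which $(x,y)\mapsto\phi(xy)$ is nondegenerate. Its *Nakayama automorphism* $N_\phi$ is defined by $\phi(xy)=\phi(yN_\phi(x))$.

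Following Doi and Takeuchi [DT], a *bi-Frobenius structure* on $A$ consists of a coalgebra structure $(\Delta,\varepsilon)$, a Frobenius form $\phi$ and an element $t$, subject to two conditions:

- $\varepsilon$ is an algebra map and $\Delta(1)=1\otimes1$.
- The *antipode* $S(x)=\sum\phi(t_1x)t_2$ is an anti-automorphism of both the algebra and the coalgebra.

Bijectivity of $S$ is equivalent to the usual requirement that $(A,t)$ be a Frobenius coalgebra.

Let $n\ge2$, $a_i\ge2$, $q_{ii}=1$ and $q_{ij}q_{ji}=1$. The *quantum complete intersection* with these parameters is
$$A(\mathbf q,\mathbf a)=K\langle x_1,\dots,x_n\rangle/(x_i^{a_i},\ x_jx_i-q_{ij}x_ix_j).$$
Put
$$h_i=\prod_j q_{ij}^{\,a_j-1},\qquad e=\#\{i: a_i\text{ is even and }h_i\ne1\}.$$
A permutation $\pi$ is *compatible* if $a_{\pi(i)}=a_i$ and $q_{\pi(i)\pi(j)}=q_{ji}$ for all $i,j$. A map of the form $x_i\mapsto c_ix_{\pi(i)}$, with $c_i\in K^\times$, is *monomial*. A monomial antipode is called a *permutation antipode*.

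### Previous results

Jin and Zhang [JZ1] constructed bi-Frobenius structures when all $q_{ij}=\pm1$ and $\sqrt{-1}\in K$. They also showed that the exterior algebra on two generators has none when $\sqrt{-1}\notin K$.

The strongest result I know is [JZ2, Theorem 6.1], made explicit in Corollary 6.8 and Theorems 7.3 and 7.4 of that paper. It characterizes the existence of a structure *with permutation antipode*. For arbitrary antipodes, [JZ2, Proposition 4.1] gives the necessary condition $h_i^2=1$. Proposition 5.4 there shows that an antipode is monomial under three extra assumptions: it is graded, all $a_i\ge3$, and $q_{ij}\neq1$ for $i\ne j$.

### New results

**Theorem 1.** *Let $K$ be any field and $A=A(\mathbf q,\mathbf a)$. The following are equivalent.*

- (a) *$A$ has a bi-Frobenius structure.*
- (b) *$A$ has a bi-Frobenius structure with permutation antipode.*
- (c) *$h_i^2=1$ for all $i$, and there is a compatible $\pi$ with $\pi^2=\mathrm{id}$ such that*
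  - (c1) *$h_i$ is a square in $K$ whenever $\pi(i)=i$, and*
  - (c2) *$4\mid e$, or $\pi$ fixes some $i$ with $a_i$ even.*

The equivalence of (b) and (c) is a uniform restatement of the results of [JZ2]. The new part is their equivalence with (a), which assumes nothing about the antipode, the comultiplication, the parameters or the field.

In characteristic zero we can describe every antipode. Say that $i\ne j$ lie in the same *block* if
$$a_i=a_j=2,\qquad q_{ij}=-1,\qquad q_{ik}=q_{jk}\quad(k\ne i,j).\tag{1}$$
We will see that this partitions $\{1,\dots,n\}$, and that a permutation antipode $S$ permutes the spaces $V_B=\operatorname{span}\{x_i:i\in B\}$ attached to the blocks $B$. The *type* of $S$ is the induced permutation of the blocks, together with the trace of $S|_{V_B}$ for each fixed block $B$. Let $W$ be the group of permutations $w$ with $a_{w(i)}=a_i$ and $q_{w(i)w(j)}=q_{ij}$.

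**Theorem 2.** *Let $A=A(\mathbf q,\mathbf a)$. Conjugacy refers to the group of algebra automorphisms of $A$.*

1. *In characteristic $0$, the antipode of every bi-Frobenius structure on $A$ is conjugate to a permutation antipode.*
2. *In characteristic $0$, two permutation antipodes are conjugate if and only if their types lie in the same $W$-orbit.*
3. *In odd characteristic, an antipode $S$ is conjugate to a permutation antipode if and only if $S^4=\mathrm{id}$.*
4. *Over every field of positive characteristic, some quantum complete intersection has an antipode that is not conjugate to a permutation antipode.*

Both theorems rest on a criterion for general local algebras. Call $(\phi,S)$ an *admissible pair* if $\phi$ is a Frobenius form, $S$ is an algebra anti-automorphism, and
$$\phi\circ S=\phi,\qquad S^2=N_\phi.$$
An algebra is *standard graded* if $A=\bigoplus_{i\ge0}A_i$, with $A_0=K$ and $A$ generated by $A_1$. A local bi-Frobenius algebra has residue field $K$, because of its counit.

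**Theorem 3.** *Let $A\neq K$ be a local Frobenius algebra with residue field $K$. Consider the following conditions.*

- (a) *$A$ has a bi-Frobenius structure.*
- (b) *Some Nakayama automorphism of $A$ is the square of an anti-automorphism that is the identity on the socle.*
- (c) *$A$ has an admissible pair.*

*Then* (c)⇒(a)⇒(b). *All three are equivalent if $\operatorname{char}K\ne2$ or if $A$ is standard graded. In characteristic $0$, the antipodes on $A$ are exactly the maps $S$ occurring in admissible pairs.*

I do not claim the equivalence in characteristic 2 for local algebras that are not standard graded. This case does not arise in Theorems 1 and 2.

**Notation.** Write $\operatorname{Ad}(z)(x)=zxz^{-1}$, and let $\tau$ be the flip of $A\otimes A$. Given a Frobenius form $\phi$, put $f_y(x)=\phi(xy)$. Every functional is $f_y$ for a unique $y$, and the Frobenius forms are the $f_z$ with $z$ a unit. For such $z$ and any anti-automorphism $\sigma$, the definitions give
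$$\phi N_\phi=\phi,\qquad N_{f_z}=\operatorname{Ad}(z)N_\phi,\qquad N_{\phi\sigma}=\sigma^{-1}N_\phi^{-1}\sigma.\tag{2}$$
In particular, $S^4=\mathrm{id}$ for every admissible pair $(\phi,S)$.

## 2. From an admissible pair to a comultiplication

The idea of making almost all basis elements primitive comes from [JZ1, JZ2]. The following version needs no basis, grading or locality.

**Proposition 4.** *Let $\varepsilon:A\to K$ be an algebra map. Let $(\phi,S)$ be an admissible pair with $\varepsilon S=\varepsilon$ and $\phi(1)=0$. Then $A$ has a bi-Frobenius structure with counit $\varepsilon$, Frobenius form $\phi$ and antipode $S$.*

*Proof.* Define $t$ by $\phi(tx)=\varepsilon(x)$ for all $x$. Then $\phi(t)=1$, and $\phi(xt)=\phi(tS^2(x))=\varepsilon(x)$, so $f_t=\varepsilon$. Also $S(t)=t$, because
$$\phi(S(t)S(x))=\phi(xt)=\varepsilon(x)=\phi(tS(x)).$$

Let $\Omega\in A\otimes A$ be the unique tensor with $(f_x\otimes\mathrm{id})\Omega=S(x)$ for all $x$. We claim that
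$$(S\otimes S)\tau\,\Omega=\Omega.\tag{3}$$
First, $\phi(S(z)y)=\phi(S^{-1}(y)z)=\phi(zS(y))$, so $f_yS=f_{S(y)}$. Therefore
$$(f_x\otimes f_y)(S\otimes S)\tau\,\Omega=(f_{S(y)}\otimes f_{S(x)})\Omega=\phi(S^2(y)S(x))=\phi(xS(y))=\phi(S(x)y).$$
The last expression is $(f_x\otimes f_y)\Omega$, which proves (3).

By definition, $(\phi\otimes\mathrm{id})\Omega=1$ and $(\varepsilon\otimes\mathrm{id})\Omega=t$. By (3), also $(\mathrm{id}\otimes\phi)\Omega=1$ and $(\mathrm{id}\otimes\varepsilon)\Omega=t$. Put $P=\ker\varepsilon\cap\ker\phi$. These four identities show that
$$\omega:=\Omega-t\otimes1-1\otimes t+\varepsilon(t)\,1\otimes1$$
lies in $P\otimes P$. It is fixed by $(S\otimes S)\tau$. Define
$$\Delta(x)=x\otimes1+1\otimes x-\varepsilon(x)\,1\otimes1+\phi(x)\,\omega.\tag{4}$$

With $t'=t-\varepsilon(t)1$ we have $A=K1\oplus P\oplus Kt'$. The element $1$ is group-like, every element of $P$ is primitive, and $\Delta(t')=t'\otimes1+1\otimes t'+\omega$. Since $\omega\in P\otimes P$, the map $\Delta$ is coassociative with counit $\varepsilon$.

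Formula (4) gives $\Delta S=(S\otimes S)\tau\Delta$. Finally $\Delta(t)=\Omega$, so $\sum\phi(t_1x)t_2=S(x)$. ∎

## 3. Local algebras

In this section $A\ne K$ is a local Frobenius algebra with radical $\mathfrak m$, and $\varepsilon:A\to A/\mathfrak m=K$ is the quotient map.

The left and right annihilators of $\mathfrak m$ are its two orthogonal complements for the Frobenius pairing. They are therefore one-dimensional, and both equal the last nonzero power of $\mathfrak m$. This line is the socle. It lies in every nonzero one-sided ideal, so a functional is a Frobenius form exactly when it is nonzero on the socle.

The next lemma can also be derived from the formulas in [DT, §3].

**Lemma 5.** *For any bi-Frobenius structure on $A$, the antipode $S$ is the identity on the socle, and $N_\phi=S^{-2}$. In characteristic $0$, the pair $(\phi,S)$ is admissible.*

*Proof.* The identity $\varepsilon S=\varepsilon$ says that $\phi(tx)=\varepsilon(x)$. Thus $t$ spans the socle and $\phi(t)=1$. Hence
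$$S(t)=\sum\phi(t_1t)t_2=\sum\varepsilon(t_1)t_2=t,$$
and consequently
$$\sum t_1\otimes t_2=\sum S(t_2)\otimes S(t_1).\tag{5}$$

Let $\mu=\sum t_1\phi(t_2)$ be the modular element. Then $\varepsilon(\mu)=1$ and $\phi(S(x))=\phi(\mu x)$. For $y\in A$, put $v=\mu S^{-1}(y)$. For every $x$,
$$f_y(S(x))=\phi\big(S(S^{-1}(y)x)\big)=\phi(vx)=f_{N_\phi(v)}(x).\tag{6}$$
Apply $\mathrm{id}\otimes f_y$ to (5). The left side becomes $v$, since $\sum\phi(t_1x)f_y(t_2)=f_y(S(x))=\phi(vx)$ for all $x$. By (6), the right side becomes $S^2N_\phi(v)$. As $v$ ranges over all of $A$, we get $N_\phi=S^{-2}$.

In characteristic $0$ we argue as in [JZ2, Proposition 4.1(vi)]. In any bi-Frobenius algebra, all powers of the modular element are group-like ([DT, §3]; see [JZ2, Lemma 2.4(1)]). Distinct group-likes are linearly independent, so $\mu$ has finite order. The group $1+\mathfrak m$ is torsion-free in characteristic $0$, so $\mu=1$ and $\phi S=\phi$. Now (2) gives $N_\phi=S^{-1}N_\phi^{-1}S=S^2$. ∎

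Suppose for the moment that $A$ is standard graded. Let $\phi_0$ be a Frobenius form vanishing below the top degree, and put $\nu=N_{\phi_0}$. This is a graded automorphism fixing the socle pointwise. It commutes with every graded automorphism, since each of these multiplies $\phi_0$ by a scalar.

Call a graded anti-automorphism $s$ *admissible* if $(\phi_0,s)$ is admissible. Equivalently, $s^2=\nu$ and $s$ is the identity on the socle. This property is preserved by inversion, since $s^4=\mathrm{id}$, and by conjugation by graded automorphisms.

Every automorphism or anti-automorphism $\sigma$ preserves the ideals $\mathfrak m^i=A_{\ge i}$. It therefore induces a graded automorphism or anti-automorphism $\operatorname{gr}\sigma$ of $\operatorname{gr}A=A$. The operation $\operatorname{gr}$ respects composition.

**Lemma 6.** *Let $A$ be standard graded. If $\sigma$ is as in Theorem 3(b), then $\operatorname{gr}\sigma$ is admissible. If $S$ is an antipode, then $\operatorname{gr}S$ is admissible.*

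*Proof.* By (2), $\sigma^2=\operatorname{Ad}(z)\nu$ for some unit $z$. Since $z\in K^\times+\mathfrak m$, we have $\operatorname{gr}\operatorname{Ad}(z)=\mathrm{id}$. Thus $(\operatorname{gr}\sigma)^2=\nu$. On the socle, $\operatorname{gr}\sigma$ agrees with $\sigma$. For the second assertion, take $\sigma=S^{-1}$ and use Lemma 5. ∎

### Proof of Theorem 3

(c)⇒(a). Let $(\phi,S)$ be admissible. We have $\varepsilon S=\varepsilon$, because $S(\mathfrak m)=\mathfrak m$. The functional $\psi=\phi-\phi(1)\varepsilon$ agrees with $\phi$ on the socle, so it is a Frobenius form. It satisfies $\psi S=\psi$, $\psi(xy)=\psi(yS^2(x))$ and $\psi(1)=0$. By Proposition 4, $S$ is an antipode. Together with Lemma 5, this also proves the assertion about characteristic $0$.

(a)⇒(b). By Lemma 5, the anti-automorphism $S^{-1}$ has the required properties.

(b)⇒(c). For standard graded $A$ this is Lemma 6. Assume instead that $\operatorname{char}K\ne2$. Let $\sigma^2=N_\phi$, with $\sigma$ the identity on the socle. Write $\phi(\sigma(x))=\phi(xu)$. Evaluating on the socle gives $u\in1+\mathfrak m$. For all $x$,
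$$\phi(x)=\phi(\sigma^2(x))=\phi(\sigma(x)u)=\phi(\sigma^{-1}(u)xu)=\phi(xu\,\sigma(u)).$$
Hence $\sigma(u)=u^{-1}$.

Squaring is bijective on $1+\mathfrak m$: its inverse is given by the binomial series $(1+X)^{1/2}\in\mathbb Z[\frac12][[X]]$. So there is a unique $b\in1+\mathfrak m$ with $b^4=u$. Uniqueness gives $\sigma(b)=b^{-1}$, and hence $N_\phi(b)=b$. Put
$$S=\operatorname{Ad}(b)\sigma,\qquad \psi(x)=\phi(xb^2).$$
Then $S^2=\operatorname{Ad}(b^2)\sigma^2=N_\psi$ by (2). Moreover,
$$\psi(S(x))=\phi(b\sigma(x)b)=\phi\big(\sigma(b^{-1}xb^{-1})\big)=\phi(b^{-1}xb^3)=\phi(xb^2)=\psi(x).$$
Thus $(\psi,S)$ is admissible. ∎

## 4. Graded symmetries of a quantum complete intersection

From now on $A=A(\mathbf q,\mathbf a)$ and $V=A_1$. The algebra $A$ is a standard graded Frobenius algebra [B]. Its basis consists of the ordered monomials with exponents less than the $a_i$, and its socle is spanned by $t=x_1^{a_1-1}\cdots x_n^{a_n-1}$.

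If $y$ is the monomial complementary to $x_i$, then $yx_i=h_ix_iy$. Hence
$$\nu(x_i)=h_i^{-1}x_i.\tag{7}$$
The element $x_i$ has nilpotency index $a_i$, and $x_ix_j\neq0$ for $i\ne j$. So a monomial map extends to an automorphism exactly when its permutation lies in $W$, and to an anti-automorphism exactly when its permutation is compatible.

Let $\Gamma$ be the group of all graded automorphisms and graded anti-automorphisms of $A$. We identify a graded *automorphism* with its restriction to $V$, and $W$ with a group of permutation matrices.

For quantum affine spaces, the graded automorphism group is a semidirect product of a block diagonal group and a permutation group [J, JS]. That description does not carry over to $A$. For example, $K\langle x,y\rangle/(x^2,y^4,xy+yx)$ has the automorphism $x\mapsto x$, $y\mapsto y+x$. We need a version with a unipotent part.

**Proposition 7.** *There are a partition of $\{1,\dots,n\}$ into blocks $B$ and a nilpotent non-unital subalgebra $J\subset\operatorname{End}V$ with the following properties. Put*
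$$U=1+J,\qquad L=\prod_B GL(V_B),\qquad H=\{s\in\Gamma: s\text{ permutes the spaces }V_B\}.$$

1. *All elements of $U$ and $L$ are automorphisms of $A$.*
2. *$\Gamma=U\rtimes H$.*
3. *$H$ contains the monomial elements of $\Gamma$, and the automorphisms in $H$ form the group $LW$.*
4. *In characteristic $0$, the blocks are given by* (1).

*Proof.* Let $F$ be an algebraic closure of $K$. Let $G\subset GL_n(F)$ be the group of graded automorphisms of $A\otimes F$. It is Zariski closed and contains the diagonal torus $T$. Regard it as a reduced algebraic group, so that its Lie algebra $\mathfrak g\subset M_n(F)$ has dimension $\dim G$.

*Step 1: $\mathfrak g$ is an associative algebra.* The space $\mathfrak g$ contains the diagonal matrices and is stable under conjugation by $T$. The matrix units $E_{ij}$ with $i\ne j$ have distinct nontrivial $T$-weights. Hence $\mathfrak g$ is spanned by matrix units.

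If $E_{ij},E_{jk}\in\mathfrak g$, then $E_{ik}\in\mathfrak g$: it is diagonal when $i=k$, and equals $[E_{ij},E_{jk}]$ otherwise. Thus $\mathfrak g=R_F:=R\otimes F$, where $R\subset M_n(K)$ is the unital subalgebra spanned by these matrix units.

*Step 2: an invertible matrix $s$ normalizing $R$ has the form $rw$, where $r\in R^\times$ and $w$ is a permutation matrix. The same holds over $F$.* Both $\{E_{ii}\}$ and $\{sE_{ii}s^{-1}\}$ are complete sets of primitive orthogonal idempotents of $R$. By the Krull–Schmidt theorem, they are conjugate, up to order, by some $r\in R^\times$. Then $r^{-1}s$ is a monomial matrix, and its diagonal factor can be absorbed into $r$.

*Step 3: $R^\times$ consists of automorphisms.* The group $G$ normalizes $\mathfrak g=R_F$. By Step 2, the closed subgroup $G\cap R_F^\times$ has finite index in $G$. Its dimension is therefore $\dim G=\dim R_F^\times$. Since $R_F^\times$ is open in the vector space $R_F$, it is irreducible, and so $R_F^\times\subset G$. A matrix over $K$ that preserves the defining relations after scalar extension already preserves them over $K$.

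*Step 4: the decomposition.* Declare $i$ and $j$ to be in the same block if $E_{ij},E_{ji}\in R$. This is an equivalence relation. Let $J$ be spanned by those $E_{ij}\in R$ with $i,j$ in different blocks. Then
$$R=J\oplus\prod_B\operatorname{End}(V_B),$$
the ideal $J$ is the radical of $R$, and $R^\times=UL$. This proves part 1.

For $s\in\Gamma$, the matrix $s|_V$ normalizes $G$. It therefore normalizes $\mathfrak g$, then $R=\mathfrak g\cap M_n(K)$, and then $J$. Thus $U$ is normal in $\Gamma$.

A monomial matrix normalizing $R$ permutes the blocks, so the monomial elements of $\Gamma$ lie in $H$. For general $s$, Step 2 gives $s|_V=u\ell w$ with $u\in U$, $\ell\in L$ and $w$ a permutation matrix normalizing $R$. Hence $u^{-1}s\in H$. Also $U\cap H=1$, because $JV_B\subset\bigoplus_{B'\ne B}V_{B'}$. This proves part 2.

If $s$ is an automorphism in $H$, then $u=1$ and $w=\ell^{-1}s$ is an automorphism, so $w\in W$. This proves part 3.

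*Step 5: the blocks in characteristic $0$.* If (1) holds, then $GL_2(F)$ acting on $Fx_i+Fx_j$ preserves the relations. Hence $E_{ij},E_{ji}\in\mathfrak g$.

Conversely, let $i\ne j$ be in one block. The transposition of $x_i$ and $x_j$ lies in $L$. So $a_i=a_j$, $q_{ij}=\pm1$, and $q_{ik}=q_{jk}$ for $k\neq i,j$. The substitution $x_j\mapsto x_j+x_i$ also lies in $L$. If $q_{ij}=1$, it gives $(x_i+x_j)^{a_i}=0$, which is false because $x_i^{a_i-1}x_j$ occurs with coefficient $a_i\neq0$. Thus $q_{ij}=-1$. Applying the substitution to $x_ix_j+x_jx_i=0$ gives $2x_i^2=0$, so $a_i=2$. ∎

**Proposition 8.** *Let $s\in\Gamma$ be an admissible anti-automorphism, and write $s=us_0$ with $u\in U$ and $s_0\in H$. Then $s_0$ is admissible and is $L$-conjugate to a monomial anti-automorphism.*

*Proof.* The projection $\Gamma\to H$ is a homomorphism fixing $\nu$, so $s_0^2=\nu$. The automorphism $u$ is unipotent on $V$, hence on $A$, so it is the identity on the socle. Thus $s_0=u^{-1}s$ is admissible.

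Since $\nu$ is diagonal and commutes with $L$, it acts on each $V_B$ as a scalar $\lambda_B$. In particular, $s_0$ permutes the blocks in orbits of size one or two.

If $s_0$ exchanges $V_B$ and $V_{B'}$, choose a basis of $V_B$ and use its image as a basis of $V_{B'}$.

If $s_0$ preserves $V_B$, then $V_B$ is a module over $K[X]/(X^2-\lambda_B)$, with $X$ acting as $s_0$. It is a direct sum of cyclic modules. Each has a basis consisting of one eigenvector or of a pair $v,s_0(v)$.

In the resulting basis of $V$, the map $s_0$ is monomial. The change of basis lies in $L$. ∎

## 5. Proofs of Theorems 1 and 2

By Lemma 6 and the proof of Theorem 3, the permutation antipodes are exactly the admissible monomial anti-automorphisms. In particular, they satisfy $S^4=\mathrm{id}$.

### Proof of Theorem 1

Let $S$ be any antipode on $A$. By Lemma 6, $\operatorname{gr}S$ is admissible. Proposition 8 then gives an admissible monomial anti-automorphism. This proves (a)⇒(b), and the converse is trivial.

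For completeness, here is a short proof of (b)⇔(c). Admissibility forces $\nu^2=\mathrm{id}$, so by (7) we may assume that all $h_i=\pm1$.

Let $s(x_i)=c_ix_{\pi(i)}$ with $\pi$ compatible. Then $s^2=\nu$ if and only if $\pi^2=\mathrm{id}$ and $c_ic_{\pi(i)}=h_i$ for all $i$. Compatibility gives $h_{\pi(i)}=h_i^{-1}=h_i$. So for $\pi^2=\mathrm{id}$ these equations have a solution exactly when (c1) holds.

Fix a solution and write $s(t)=\eta t$. Since $\nu(t)=t$, we have $\eta=\pm1$. It remains to decide whether $\eta=1$ can be achieved.

If $\pi$ fixes some $i$ with $a_i$ even, then replacing $c_i$ by $-c_i$ replaces $\eta$ by $-\eta$. So $\eta=1$ can be achieved.

Otherwise $a_i$ is odd for every fixed point $i$. For such $i$ we claim that $h_i=1$. In $\prod_jq_{ij}^{a_j-1}$, the factors at $j$ and $\pi(j)\ne j$ cancel. For fixed $j$, we have $q_{ij}=\pm1$ and the exponent is even. This proves the claim. Now put
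$$Y=\prod_{i<\pi(i)}x_i^{a_i-1}\prod_{\pi(i)=i}x_i^{(a_i-1)/2}.$$
Then $Ys(Y)$ is a nonzero multiple of $t$, and $s(Ys(Y))=\nu(Y)s(Y)$. Hence
$$\eta=\prod_{i<\pi(i)}h_i^{a_i-1}=(-1)^{e/2}.$$
So $\eta=1$ if and only if $4\mid e$. This includes characteristic 2, where $e=0$. ∎

### Proof of Theorem 2, parts 1 and 3

We use an elementary observation about groups.

> (∗) Let $Q$ be a subgroup on which squaring is bijective, and let $\beta$ normalize $Q$. If $\alpha\in Q\beta$ and $\alpha^2=\beta^2$, then $\alpha$ and $\beta$ are conjugate under $Q$.

Indeed, write $\alpha=v^2\beta$ with $v\in Q$. The equation $\alpha^2=\beta^2$ gives $\beta v^2\beta^{-1}=v^{-2}$. Hence $\beta v\beta^{-1}=v^{-1}$, and $v\beta v^{-1}=\alpha$.

Assume $\operatorname{char}K\neq2$. Squaring is bijective on $U=1+J$, by the binomial series. It is also bijective on the group $Q$ of automorphisms $\theta$ with $\operatorname{gr}\theta=\mathrm{id}$. In characteristic $0$, the unique square root is $\exp(\frac12\log\theta)$, since $\log\theta$ is a derivation raising degrees. In odd characteristic $p$, the exponent of $Q$ is a power of $p$.

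Let $S$ be an antipode with $S^4=\mathrm{id}$. By Lemma 5, this condition is automatic in characteristic $0$. Put $s=\operatorname{gr}S$. It is admissible, so $s^4=\mathrm{id}$.

Apply (∗) to $S^2$ and $s^2$. After conjugating $S$ by an element of $Q$, we may assume that $S^2=s^2$; this does not change $\operatorname{gr}S$. A second application of (∗) conjugates $S$ to $s$. A third, with the group $U$, conjugates $s$ to the map $s_0$ of Proposition 8. Finally, $s_0$ is conjugate to a permutation antipode.

Conversely, every conjugate of a permutation antipode satisfies $S^4=\mathrm{id}$. ∎

### Proof of Theorem 2, part 2

Permutation antipodes $S,S'$ lie in $H$. Suppose $S'=\theta S\theta^{-1}$ for an automorphism $\theta$. Applying $\operatorname{gr}$ and then the projection $\Gamma\to H$, we may assume $\theta\in LW$. Conjugation by $L$ does not change the type, so the two types lie in one $W$-orbit.

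Conversely, after conjugating by $W$, suppose the types are equal. Recall that $S^2=S'^2=\nu$. We construct $\ell\in L$ with $\ell S=S'\ell$.

On a fixed block, both maps are annihilated by the separable polynomial $X^2-\lambda_B$ and have the same trace. In characteristic $0$ this forces equal eigenvalue multiplicities, so the two maps are similar over $K$. Let $\ell$ be a similarity on this block.

On an exchanged pair $B,B'$, take $\ell=\mathrm{id}$ on $V_B$ and $\ell=S'S^{-1}$ on $V_{B'}$.

Then $\ell S=S'\ell$ on $V$, and hence on $A$. ∎

### Proof of Theorem 2, part 4

*Characteristic 2.* The group algebra of $\mathbb Z/4\times\mathbb Z/2$ is $K[x,y]/(x^4,y^2)$. It is bi-Frobenius, with antipode induced by inversion: $S(x)=x+x^2+x^3$ and $S(y)=y$. Thus $S\ne\mathrm{id}$ but $\operatorname{gr}S=\mathrm{id}$. Every conjugate of $S$ has the same two properties, so no conjugate is graded.

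*Odd characteristic $p$.* We construct an antipode whose fourth power is not the identity.

Let $C$ be the exterior algebra on $x_1,x_2,x_3$. Let $t=x_1x_2x_3$, and let $\phi$ be the coefficient of $t$. The anti-automorphism $S(x_i)=-x_i$ is admissible. Let $P$ and $\omega=\sum\omega_1\otimes\omega_2$ be as in Proposition 4, so that $\Omega=t\otimes1+1\otimes t+\omega$.

The automorphism $\gamma=\operatorname{Ad}(1+x_1)$ has order $p$. It preserves $\varepsilon$ and the symmetric form $\phi$. It commutes with $S$, because $S(1+x_1)=(1+x_1)^{-1}$. Thus it preserves $t$, $P$ and $\omega$.

Let $D=C\rtimes\langle g\rangle$, where $g^p=1$ and $gcg^{-1}=\gamma(c)$. The element $z=(1+x_1)^{-1}g-1$ is central and satisfies $z^p=0$. So $D=C\otimes K[z]/(z^p)$ is a quantum complete intersection with $\mathbf a=(2,2,2,p)$.

For $c\in C$, $v\in P$ and $k\in\langle g\rangle$, define
$$\tilde\varepsilon(ck)=\varepsilon(c),\qquad\tilde\phi(ck)=\delta_{k,g^2}\,\phi(c),\qquad\tilde t=\sum_k tk,\qquad\tilde S(ck)=k^{-1}S\gamma(c),$$
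and
$$\begin{aligned}
\tilde\Delta(1)&=1\otimes1,\\
\tilde\Delta(v)&=v\otimes g^{-1}+g\otimes v,\\
\tilde\Delta(t)&=t\otimes g^{-2}+g^2\otimes t+\sum\omega_1g\otimes g^{-1}\omega_2,\\
\tilde\Delta(ck)&=\tilde\Delta(c)(k\otimes k).
\end{aligned}$$
Here $\tilde\varepsilon$ is an algebra map, $\tilde\phi$ is a Frobenius form, and $\tilde S$ is an algebra anti-automorphism. By $\gamma$-invariance, we also have $\tilde\Delta(kx)=(k\otimes k)\tilde\Delta(x)$. It therefore suffices to check the coalgebra identities on $C$.

The counit law is clear, as is coassociativity on $K1\oplus P$. On $t$, both iterates of $\tilde\Delta$ equal
$$\begin{aligned}
&t\otimes g^{-2}\otimes g^{-2}+g^2\otimes t\otimes g^{-2}+g^2\otimes g^2\otimes t\\
&\quad+\sum\big(\omega_1g\otimes g^{-1}\omega_2\otimes g^{-2}+\omega_1g\otimes1\otimes g^{-1}\omega_2+g^2\otimes\omega_1g\otimes g^{-1}\omega_2\big).
\end{aligned}$$
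The identity $\tilde\Delta\tilde S=(\tilde S\otimes\tilde S)\tau\tilde\Delta$ is immediate on $K1\oplus P$. On $t$ it follows from $(S\gamma\otimes S\gamma)\tau\,\omega=\omega$.

Finally, put $\Sigma(x)=\sum\tilde\phi(\tilde t_1x)\tilde t_2$. For $c\in C$, the three terms of $\tilde\Delta(tk)$ contribute only for $k=g^2$, $k=1$ and $k=g$, respectively. Thus
$$\Sigma(c)=\varepsilon(c)1+\phi(c)t+\sum\phi(\omega_1\gamma^2(c))\,\gamma^{-1}(\omega_2)=\gamma^{-1}S\gamma^2(c)=\tilde S(c).$$
Since $\tilde\Delta(\tilde t)(k\otimes k)=\tilde\Delta(\tilde t)$, we have $\Sigma(kc)=\Sigma(c)k^{-1}$. Hence $\Sigma=\tilde S$.

So $D$ is bi-Frobenius with antipode $\tilde S$. But
$$\tilde S^4(x_2)=\gamma^4(x_2)=x_2+8x_1x_2\ne x_2,$$
so $\tilde S$ is not conjugate to a permutation antipode. ∎

## 6. Consequences

**Corollary 9.** *Let $a,b\ge2$ and $q\in K^\times$. The algebra $K\langle x,y\rangle/(x^a,y^b,yx-qxy)$ has a bi-Frobenius structure if and only if one of the following holds:*

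- *$q=1$;*
- *$q=-1$, and either $ab$ is odd or $\sqrt{-1}\in K$;*
- *$a=b$ and $q^{a-1}=1$;*
- *$a=b$ is odd and $q^{a-1}=-1$.*

*Proof.* Here $h_1=q^{b-1}$ and $h_2=q^{1-a}$. In Theorem 1(c), the identity permutation gives the first two cases and the transposition gives the last two. ∎

For example, let $a=b=4$ and let $q\in\mathbb C$ be a primitive sixth root of unity. This algebra satisfies the necessary condition $h_i^2=1$ of [JZ2], but has no bi-Frobenius structure.

**Corollary 10.** *There is a symmetric quantum complete intersection over $\mathbb C$ that is isomorphic to its opposite algebra and has no bi-Frobenius structure.*

*Proof.* Index the generators by $\mathbb Z/8$, viewed as the vertices of an octagon. Take $a_i=6$ for even $i$ and $a_i=11$ for odd $i$. For a primitive fifth root of unity $\zeta$, put $q_{i,i+1}=\zeta^{2^i}$, and put $q_{ij}=1$ for non-adjacent vertices. All $h_i$ equal $1$, so the algebra is symmetric.

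A compatible permutation is a symmetry of the octagon. It preserves the parity of the vertices and the two alternating classes of edges, labelled $\zeta^{\pm1}$ and $\zeta^{\pm2}$. So it is a rotation by an even number of steps. Since $q_{i+2,i+3}=q_{i,i+1}^{-1}$, the compatible permutations are exactly $i\mapsto i\pm2$. They give anti-automorphisms, but they have order 4. By Theorem 1 there is no bi-Frobenius structure. ∎

Theorem 3 also gives existence results beyond quantum complete intersections.

**Corollary 11.** *Every commutative local Frobenius algebra with residue field $K$ has a bi-Frobenius structure. If $\sqrt{-1}\in K$, so does every connected graded-commutative Poincaré duality algebra. In particular, $H^*(M;\mathbb C)$ has one for every closed connected oriented manifold $M$.*

*Proof.* In the first case, $(\phi,\mathrm{id})$ is admissible for any Frobenius form $\phi$.

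In the second, let $d$ be the top degree and let $\phi$ be a Frobenius form supported there. Then $N_\phi$ acts in degree $k$ by $(-1)^{k(d-k)}$. Let $S$ act in degree $k$ by $(\sqrt{-1})^{k(d-k)}$. It is an anti-automorphism, because
$$(k+l)(d-k-l)=k(d-k)+l(d-l)-2kl.$$
It satisfies $S^2=N_\phi$ and $\phi S=\phi$.

In both cases, apply the implication (c)⇒(a) of Theorem 3. The algebra $K$ itself is trivially bi-Frobenius. ∎
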